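\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Khr}{\widetilde{Kh}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\PD}{\operatorname{PD}}

\begin{document}

\title{Alternating links with unlinking number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if one crossing change turns a non-split alternating link into a split link, then such a crossing can be found in every alternating diagram of the link. From this we deduce Kohn's conjecture for alternating links: an alternating link with unlinking number one has an unlinking crossing in every alternating diagram.
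\end{abstract}

\maketitle

\section{Introduction}

The \emph{unlinking number} of a link $L\subset S^3$ is the least number of crossing changes that turn $L$ into an unlink, where the changes may be made in any diagram. Kohn \cite{Kohn} conjectured that when this number is one, a single change in some minimal diagram suffices. McCoy \cite{McCoy} proved this for alternating knots. We prove it for alternating links, by studying the more general question of when a link can be made split.

Write $\Sigma(L)$ for the double cover of $S^3$ branched over $L$. A \emph{rational replacement} removes a rational tangle from $L$ and glues in another one. It changes $\Sigma(L)$ by a Dehn surgery \cite{Montesinos}, and the \emph{distance} of the replacement, or of the surgery, is the distance between the two filling slopes. A crossing change has distance two. Here is our main theorem.

\begin{theorem}\label{main}
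Let $L$ be a non-split alternating link, and let $q\geq 2$. The following are equivalent.
\begin{enumerate}
\item Some surgery of distance $q$ on a knot in $\Sigma(L)$ gives a manifold containing a non-separating $2$--sphere.
\item Some rational replacement of distance $q$ turns $L$ into a split link.
\item Every alternating diagram of $L$ has a crossing that can be replaced by a rational tangle, at distance $q$ from it, so that the result is a split link.
\end{enumerate}
When $q=2$, the tangle in \textup{(3)} can be taken to be the opposite crossing.
\end{theorem}

The knot in (1) is not assumed to be symmetric under the covering involution. When $q=2$, the proof also shows that the crossing in (3) corresponds to an edge of the Tait graph that lies in exactly half of the spanning trees.

\begin{remark}
The \emph{splitting number} counts the crossing changes between distinct components that are needed to separate all the components of a link. If a two-component alternating link has splitting number one, then its linking number is $\pm1$, so the crossing provided by Theorem~\ref{main} must involve both components. Thus the splitting number is realized in every alternating diagram.
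\end{remark}

In general the split link in (3) is not identified with the one in (2). It is when the latter is an unlink, and this gives our second result.

\begin{theorem}\label{kohn}
If an alternating link has unlinking number one, then every alternating diagram of it contains a crossing whose change gives the unlink.
\end{theorem}

Reduced alternating diagrams are minimal, so Kohn's conjecture holds for all alternating links. Kohn \cite{Kohn} treated two-bridge links, and Nagel and Owens \cite{NO} obtained obstructions to unlinking from definite $4$--manifolds. To our knowledge, Theorem~\ref{kohn} was open for alternating links of more than one component. The one-component case is McCoy's theorem, which we quote and do not reprove.

Our starting point is the argument of Conway and Tosun \cite{CT} for Mazur-type manifolds. Following Akbulut and Karakurt \cite{AK}, they use a surgery to $S^1\times S^2$ to show that Floer homology does not change with the framing. One $L$--space surgery then gives many, and this forces the dual knot to bound a disk. We run this argument for a knot of arbitrary winding number, where the disk becomes a planar surface. That conclusion is known from work of Rasmussen and Rasmussen \cite{RR}, Ni and Vafaee \cite{NV}, and Gillespie \cite{Gillespie}; we include a proof in the form we need, using twisted coefficients as Hom and Lidman do in \cite{HL}.

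The plan of locating a crossing inside the Goeritz lattice is due to Greene \cite{Greene:braids} and McCoy \cite{McCoy,McCoy:noninteger}. They use changemaker lattices, which arise from surgery on knots in $S^3$. Our new ingredient takes their place: Ni and Wu's rational genus bound \cite{NW} turns the planar surface into a bound on an electrical current in the Tait graph, and a current that small must enter and leave at the two ends of an edge. For a different recent use of $L$--space branched covers to study crossing changes on alternating knots, see Lee's work \cite{Lee} on cosmetic crossings.

\begin{remark}\label{limits}
Theorem~\ref{main} is false for $q=1$. The stevedore knot becomes an unlink after one band move. On the other hand, at a crossing of a reduced alternating diagram, the only rational tangle that gives determinant zero is at distance at least two from the crossing (see Step~3 below). We also do not claim that the arc guiding a given crossing change is isotopic to a crossing arc of the diagram. We show only that the two arcs have homologous lifts to $\Sigma(L)$.
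\end{remark}

\section{Proofs of Results}

We use Floer homology with coefficients in $\F=\Z/2$. Let $\kappa$ be an oriented knot in a rational homology sphere $Y$, with exterior $M$ and meridian $\mu$. The \emph{rational longitude} $\lambda$ is the unique slope for which the filling $M(\lambda)$ has $b_1>0$. Let $m$ be the order of $\lambda$ in $H_1(M)$, and let $q=\Delta(\mu,\lambda)$. Then $[\kappa]\in H_1(Y)$ has order $qm$, and its self-linking number has order $q$ in $\Q/\Z$. Moreover $|H_1(M(\gamma))|=\Delta(\gamma,\lambda)\,m\,|\Tor H_1(M)|$ for every slope $\gamma\neq\lambda$, so
\begin{equation}\label{order}
|H_1(Y)|=q\,m^2\,|\Tor H_1(M(\lambda))|.
\end{equation}
In particular, $q$, $m$, and $|\Tor H_1(M(\lambda))|$ depend only on $\pm[\kappa]$.

A \emph{rational Seifert surface} for $\kappa$ is a connected oriented surface $F\subset M$ whose boundary consists of $m$ coherently oriented copies of $\lambda$. Put $\chi_-(F)=\max\{0,-\chi(F)\}$. A knot $\kappa$ in an $L$--space $Y$ is \emph{Floer simple} if $\dim\HFK(Y,\kappa)=|H_1(Y)|$. We will need the following three results.

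\begin{itemize}
\item[(A)] (Rasmussen--Rasmussen \cite{RR}) Suppose that two distinct slopes on $\partial M$ give $L$--spaces. Then every slope in the open arc between them that avoids $\lambda$ gives an $L$--space, in which the core of the filling is Floer simple.
\item[(B)] (Ni--Wu \cite[Theorem~1.1]{NW}) For every rational Seifert surface $F$ of $\kappa$ and every $\mathfrak s\in\mathrm{Spin}^c(Y)$, the correction terms satisfy
\[
\bigl|d(Y,\mathfrak s+\PD[\kappa])-d(Y,\mathfrak s)\bigr|\leq 1+\frac{\chi_-(F)}{qm}.
\]
\item[(C)] (Ni--Wu \cite[Theorem~1.2]{NW}) Floer simple knots in $L$--spaces minimize rational genus in their homology classes. That is, if $Y$ is an $L$--space, $\kappa'$ is Floer simple, $[\kappa']=\pm[\kappa]$, and $F$ is a rational Seifert surface for $\kappa$, then $\kappa'$ has a rational Seifert surface $F'$ with $\chi_-(F')\leq\chi_-(F)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
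Clearly (3) implies (2). The double branched cover of a split link has an $S^1\times S^2$ summand, so (2) implies (1).

Now assume (1), and let $\kappa\subset Y=\Sigma(L)$ be the knot. By \cite{OS}, $Y$ is an $L$--space. The surgery slope must be the rational longitude $\lambda$, so the notation above applies with the given $q$. Fix an alternating diagram $D$ of $L$; it is connected, because $L$ is non-split. There are three steps. We show that $\kappa$ bounds a planar surface, then that $\kappa$ is homologous to the lift of a crossing arc of $D$, and finally that this crossing splits $L$.

\medskip
{\bf Step 1:} \emph{The knot $\kappa$ has a planar rational Seifert surface.} The manifold $Z=M(\lambda)$ has $b_1=1$ and contains a non-separating sphere $S$. Hence $Z=(S^1\times S^2)\# N$ for a rational homology sphere $N$. The core $\kappa^*\subset Z$ meets $S$ algebraically $\pm m$ times.

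Choose a framing of $\kappa^*$, so that $Y$ is $p/q$--surgery on $\kappa^*$. By a slam-dunk, this is the same as an integral surgery on $\kappa^*$ together with a rational surgery on a meridian of $\kappa^*$. Performing only the second surgery gives a manifold $Z'$, which is the connected sum of $Z$ with a lens space. The integral surgeries on $\kappa^*\subset Z'$ are the rational homology spheres
\[
Y_k=M(\mu+kq\lambda),\qquad k\in\Z,
\]
with consecutive framings giving consecutive values of $k$.

Let $\mathcal N$ be the Novikov field over $\F$, and twist coefficients by the class $\omega$ dual to a parallel copy of $\kappa^*$. The twisted surgery exact triangle \cite{AP} relates $HF^+(Z';\mathcal N_\omega)$ to the twisted Floer homologies of $Y_k$ and $Y_{k+1}$, by $U$--equivariant maps. As $Y_k$ is a rational homology sphere, its twisted Floer homology is $HF^+(Y_k)\otimes\mathcal N$. As $\omega$ is non-zero on the sphere $S\subset Z'$, we have $HF^+(Z';\mathcal N_\omega)=0$; see \cite{Ni:spheres}. Therefore
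\[
HF^+(Y_k)\otimes\mathcal N\cong HF^+(Y_{k+1})\otimes\mathcal N
\]
as $\mathcal N[U]$--modules. Since $Y_0=Y$ is an $L$--space, so are $Y_{1}$ and $Y_{-1}$. The slope $\mu$ lies in the arc between $\mu-q\lambda$ and $\mu+q\lambda$ that avoids $\lambda$, so $\kappa$ is Floer simple by (A).

Put $n=qm$, and let $F$ be a rational Seifert surface of least genus. Scale the Alexander grading on $\HFK(Y,\kappa)$ so that it takes integer values and $\mu$ shifts it by $n$. The difference between the largest and smallest gradings in which $\HFK(Y,\kappa)$ is non-zero is then $n-\chi(F)$ \cite{Ni:norm} (see also \cite[Section~2]{NW}). The graded Euler characteristic is, up to a unit,
\[
\Delta_M(t)\cdot\frac{t^n-1}{t-1},
\]
where $\Delta_M$ is the order of the first homology of the infinite cyclic cover $\widetilde M$ \cite{FJR,RR}. At $t=1$ this polynomial has absolute value $|H_1(Y)|=\dim\HFK(Y,\kappa)$, so no cancellation occurs in the Euler characteristic. Comparing degrees gives
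\[
-\chi(F)=\deg\Delta_M-1=\dim H_1(\widetilde M;\Q)-1.
\]

The infinite cyclic cover $\widetilde Z$ of $Z$ is $\R\times S^2$ with copies of $N$ summed on, and $\kappa^*$ lifts to $m$ lines in it. With rational coefficients, we have an exact sequence
\[
H_2(\widetilde Z)\longrightarrow H_2(\widetilde Z,\widetilde M)\longrightarrow H_1(\widetilde M)\longrightarrow H_1(\widetilde Z)=0.
\]
The first group is $\Q$, generated by a lift of $S$, and the second is $\Q^m$. The map between them is non-zero, since $S\cdot\kappa^*\neq0$. So $\dim H_1(\widetilde M;\Q)=m-1$, and $-\chi(F)=m-2$. As $F$ is connected and has $m$ boundary components, it is planar. In particular $\chi_-(F)<m$, and (B) gives
\begin{equation}\label{dbound}
\bigl|d(Y,\mathfrak s+\PD[\kappa])-d(Y,\mathfrak s)\bigr|<1+\frac1q\qquad\text{for all }\mathfrak s\in\mathrm{Spin}^c(Y).
\end{equation}

\medskip
{\bf Step 2:} \emph{The knot $\kappa$ is homologous, up to sign, to the lift of a crossing arc of $D$.} Color the regions of $D$ black and white. The \emph{Tait graph} $G=(V,E)$ has a vertex for each white region and an edge for each crossing. It is connected. Direct each edge arbitrarily, and for $f\colon V\to\R$ let $\nabla_e f$ be the value of $f$ at the tail of $e$ minus its value at the head. Set
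\[
\langle f,g\rangle=\sum_{e\in E}\nabla_ef\,\nabla_eg,\qquad \|f\|_1=\sum_{e\in E}|\nabla_ef|.
\]
The Goeritz lattice $\Lambda$ is $\Z^V$ modulo constants, with the positive definite form $\langle\cdot,\cdot\rangle$. Its dual $\Lambda^*$ consists of the functions $y\colon V\to\Z$ with sum zero, acting by $y(f)=\sum_v y(v)f(v)$. Each $y\in\Lambda^*$ has a \emph{potential} $\varphi\colon V\to\Q$, unique up to a constant, such that $y(f)=\langle\varphi,f\rangle$ for all $f$. The norm on $\Lambda^*$ is $|y|^2=\langle\varphi,\varphi\rangle=y(\varphi)$. We regard $\Lambda$ as the subgroup of $\Lambda^*$ consisting of the elements with integral potentials.

Let $X$ be the double cover of $B^4$ branched over the black surface, with its interior pushed into $B^4$. By Gordon and Litherland \cite{GL}, $H_2(X)$ is the first homology of the black surface. This is generated by the boundaries of the white regions, and is thereby identified with $\Lambda$. Since $D$ is alternating, we can orient $X$ so that its intersection form is $-\langle\cdot,\cdot\rangle$. We orient $Y$ as $\partial X$; this does not affect \eqref{dbound}. Then $H_1(Y)=\Lambda^*/\Lambda$, and the self-linking number of $[y]$ is $\pm|y|^2$ modulo $\Z$.

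A covector $c\in\Lambda^*$ is \emph{characteristic} if $c(x)\equiv\langle x,x\rangle \pmod 2$ for all $x\in\Lambda$. Spin$^c$ structures on $Y$ correspond to characteristic covectors modulo $2\Lambda$, and adding $\PD[y]$ corresponds to adding $2y$. Ozsv\'ath and Szab\'o \cite[Theorem~3.4]{OS} showed that $X$ is sharp, that is,
\begin{equation}\label{sharp}
d(Y,[c])=\max_{c'\in c+2\Lambda}\frac{\operatorname{rk}\Lambda-|c'|^2}{4}.
\end{equation}

Choose $y\in\Lambda^*$ of least norm among the representatives of $[\kappa]$, and let $\varphi$ be its potential. We prove two inequalities between $|y|^2$ and $\|\varphi\|_1$.

First, for $x\in\Lambda$ we have $|y-x|^2\geq|y|^2$, which says that $2y(x)\leq\langle x,x\rangle$. Apply this to the indicator function $x_t$ of the set $\{v:\varphi(v)>t\}$. The number $\langle x_t,x_t\rangle$ counts the edges with exactly one end in this set. Integrating over $t\in\R$, we find
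\begin{equation}\label{first}
2|y|^2=2y(\varphi)=\int 2y(x_t)\,dt\leq\int\langle x_t,x_t\rangle\,dt=\|\varphi\|_1.
\end{equation}

Second, choose signs $\varepsilon_e=\pm1$ with $\varepsilon_e\nabla_e\varphi=|\nabla_e\varphi|$, and define $c\in\Lambda^*$ by $c(f)=\sum_e\varepsilon_e\nabla_ef$. (Covectors of this kind, which come from orientations of $G$, appear in \cite{Greene:lattices}.) Then $c$ is characteristic. For $x\in\Lambda$, the numbers $\nabla_ex$ are integers, so $|c(x)|\leq\langle x,x\rangle$, and hence
\[
|c+2x|^2=|c|^2+4c(x)+4\langle x,x\rangle\geq|c|^2.
\]
Thus $c$ attains the maximum in \eqref{sharp}. Using $c-2y$ as a candidate for the maximum in its own class, we obtain
\[
d(Y,[c-2y])-d(Y,[c])\geq\frac{|c|^2-|c-2y|^2}{4}=c(\varphi)-|y|^2=\|\varphi\|_1-|y|^2.
\]
By \eqref{dbound}, it follows that
\begin{equation}\label{second}
\|\varphi\|_1-|y|^2<1+\frac1q.
\end{equation}

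Together, \eqref{first} and \eqref{second} give $q|y|^2<q+1$. The self-linking number of $\kappa$ has order $q$, so $q|y|^2$ is an integer coprime to $q$. Since $q\geq2$, it is neither $0$ nor $q$. Therefore
\begin{equation}\label{small}
\frac1q\leq|y|^2\leq 1-\frac1q,\qquad\text{and so by \eqref{second},}\qquad\|\varphi\|_1<2.
\end{equation}

Consequently, every $f\colon V\to\R$ with $|\nabla_ef|\leq1$ for all $e$ satisfies
\[
y(f)=\langle\varphi,f\rangle\leq\|\varphi\|_1<2.
\]
Taking $f$ to be the indicator function of $\{v:y(v)>0\}$ shows that the positive values of $y$ add up to at most $1$. As $y\neq0$, there are distinct vertices $u$ and $w$ such that $y(f)=f(u)-f(w)$ for all $f$. Taking $f$ to be the distance from $w$ in $G$ shows that $u$ and $w$ are joined by an edge $e$.

The crossing arc at $e$ is the co-core of the corresponding band of the black surface. Let $\kappa_e\subset Y$ be its lift. When the black surface is pushed into $B^4$, the arc sweeps out a half-disk, which lifts to a disk in $X$ with boundary $\kappa_e$. The class of this disk in $H_2(X,Y)=\Lambda^*$ is the functional that intersects loops in the black surface with the co-core. The co-core meets the boundaries of the white regions $u$ and $w$ once each, with opposite signs, and misses the others. So this functional is $\pm y$, and $[\kappa_e]=\pm[\kappa]$.

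\medskip
{\bf Step 3:} \emph{The crossing $e$ splits $L$.} Let $M_e$, $\mu_e$, and $\lambda_e$ be the exterior, meridian, and rational longitude of $\kappa_e$. Each filling of $M_e$ is the double branched cover of a link obtained from $D$ by putting a rational tangle in place of the crossing $e$. The two resolutions correspond to slopes $\alpha$ and $\beta$ at distance one. We orient them so that $\mu_e=\alpha+\beta$; the opposite crossing then corresponds to $\alpha-\beta$.

The resolutions are alternating diagrams with Tait graphs $G/e$ and $G-e$. Let $\tau$ denote the number of spanning trees of a graph, which for a Tait graph of an alternating diagram is the determinant of the link. The number $|y|^2$ is the effective resistance between $u$ and $w$, so Kirchhoff's formula gives
\begin{equation}\label{kirchhoff}
|y|^2=\frac{\tau(G/e)}{\tau(G)},\qquad\text{where}\qquad\tau(G)=\tau(G/e)+\tau(G-e).
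\end{equation}
By \eqref{small}, both $\tau(G/e)$ and $\tau(G-e)$ are positive. Hence both resolutions are non-split alternating links, and $M_e(\alpha)$ and $M_e(\beta)$ are $L$--spaces \cite{OS}.

The second equation in \eqref{kirchhoff} says that $\Delta(\alpha+\beta,\lambda_e)=\Delta(\alpha,\lambda_e)+\Delta(\beta,\lambda_e)$. So $\alpha\cdot\lambda_e$ and $\beta\cdot\lambda_e$ have the same sign, and $\mu_e$ lies in the arc between $\alpha$ and $\beta$ that avoids $\lambda_e$. (These two intersection numbers are non-zero at any crossing that is not nugatory, so $\Delta(\mu_e,\lambda_e)\geq2$ there, as claimed in Remark~\ref{limits}.) By (A), $\kappa_e$ is Floer simple.

Since $[\kappa_e]=\pm[\kappa]$, the two knots have the same $q$ and $m$. By (C) and Step~1, $\kappa_e$ has a rational Seifert surface $F_e$ with $\chi_-(F_e)\leq\max\{0,m-2\}$. If $F_e$ has genus $g$, then $-\chi(F_e)=2g+m-2$, so $g=0$. Capping off $F_e$ gives a sphere in $M_e(\lambda_e)$. It meets the core of the filling algebraically $m$ times, so it is non-separating.

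Let $L_e$ be the link obtained by inserting the tangle of slope $\lambda_e$, so that $\Sigma(L_e)=M_e(\lambda_e)$. This replacement has distance $q$. The double branched cover of a prime non-split link is irreducible \cite{KT}. Hence that of any non-split link is a connected sum of irreducible manifolds, and contains no non-separating sphere. We conclude that $L_e$ is split, which proves (3).

Finally, if $q=2$, then $|y|^2=1/2$ by \eqref{small}. So $\tau(G/e)=\tau(G-e)$ by \eqref{kirchhoff}, and $\alpha\cdot\lambda_e=\beta\cdot\lambda_e$. Therefore $\lambda_e=\alpha-\beta$, which is the slope of the opposite crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kohn}]
Let $L$ have unlinking number one, and let $D$ be an alternating diagram of $L$. We first reduce to the case that $D$ is connected. The connected pieces of $D$ express $L$ as a split union of links $L_i$. An unlinking crossing change cannot involve two different $L_i$, since it would create a non-zero linking number. So it involves only one of them, say $L_1$. Passing to sublinks shows that the other $L_i$ are unlinks and that $L_1$ has unlinking number one. It is then enough to find an unlinking crossing in the diagram of $L_1$.

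Assume that $D$ is connected. Then $\det L\neq0$, so $L$ is non-split. If $L$ is a knot, the result is McCoy's theorem \cite{McCoy}. Otherwise, let $\kappa\subset\Sigma(L)$ be the lift of the arc that guides an unlinking crossing change. Surgery on a knot in a rational homology sphere has $b_1\leq1$, so $L$ has exactly two components, and $\kappa$ has a surgery of distance two to $S^1\times S^2$.

The proof of Theorem~\ref{main} gives a crossing $e$ of $D$ such that $[\kappa_e]=\pm[\kappa]$ and such that changing $e$ produces a split link $L_e=K_1\sqcup K_2$. Applying \eqref{order} to $\kappa$ and to $\kappa_e$, we get
\[
\det K_1\cdot\det K_2=|\Tor H_1(\Sigma(L_e))|=|\Tor H_1(S^1\times S^2)|=1.
\]

It remains to show that $K_1$ and $K_2$ are unknots. We use reduced Khovanov homology $\Khr$ over $\F$, with its $\delta$--grading. By Step~3, both resolutions at $e$ are non-split alternating links, so the homology of each lies in a single $\delta$--grading \cite{MO}. The skein exact sequence at $e$ then shows that $\Khr(L_e)$ lies in at most two $\delta$--gradings. On the other hand, the K\"unneth formula and Shumakovitch's splitting of unreduced Khovanov homology over $\F$ \cite{Shumakovitch} give
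\[
\Khr(L_e)\cong\Khr(K_1)\otimes\Khr(K_2)\otimes\F^2,
\]
where the two generators of $\F^2$ lie in different $\delta$--gradings. If $\Khr(K_i)$ occupies $w_i$ different $\delta$--gradings, then the right-hand side occupies at least $w_1+w_2$. So $w_1=w_2=1$, and therefore $\dim\Khr(K_i)=\det K_i=1$. By Kronheimer and Mrowka's theorem that only the unknot has reduced Khovanov homology of rank one \cite{KM}, both $K_i$ are unknots. Hence $L_e$ is the unlink.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y.~Ai and T.~Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. \textbf{10} (2010), 679--695.

\bibitem{AK} S.~Akbulut and \c{C}.~Karakurt, \emph{Heegaard Floer homology of some Mazur type manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4001--4013.

\bibitem{CT} J.~Conway and B.~Tosun, \emph{Mazur-type manifolds with $L$--space boundary}, arXiv:1807.08880.

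\bibitem{FJR} S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem{Gillespie} T.~Gillespie, \emph{$L$--space fillings and generalized solid tori}, preprint, 2016.

\bibitem{GL} C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{Greene:lattices} J.~E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750.

\bibitem{Greene:braids} J.~E. Greene, \emph{Donaldson's theorem, Heegaard Floer homology, and knots with unknotting number one}, Adv. Math. \textbf{255} (2014), 672--705.

\bibitem{HL} J.~Hom and T.~Lidman, \emph{Dehn surgery and nonseparating two-spheres}, Open Book Ser. \textbf{5}, Math. Sci. Publ., 2022.

\bibitem{KT} P.~K. Kim and J.~L. Tollefson, \emph{Splitting involutions of nonprime $3$--manifolds}, Michigan Math. J. \textbf{27} (1980), 259--274.

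\bibitem{Kohn} P.~Kohn, \emph{Two-bridge links with unlinking number one}, Proc. Amer. Math. Soc. \textbf{113} (1991), 1135--1147.

\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem{Lee} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 60--81.

\bibitem{McCoy:noninteger} D.~McCoy, \emph{Non-integer surgery and branched double covers of alternating knots}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 311--337.

\bibitem{McCoy} D.~McCoy, \emph{Alternating knots with unknotting number one}, Adv. Math. \textbf{305} (2017), 757--802.

\bibitem{Montesinos} J.~M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Knots, groups, and $3$--manifolds, Ann. of Math. Stud. \textbf{84}, Princeton Univ. Press, 1975, 227--259.

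\bibitem{NO} M.~Nagel and B.~Owens, \emph{Unlinking information from $4$--manifolds}, Bull. Lond. Math. Soc. \textbf{47} (2015), 964--979.

\bibitem{Ni:norm} Y.~Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. \textbf{13} (2009), 2991--3019.

\bibitem{Ni:spheres} Y.~Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1143--1159.

\bibitem{NV} Y.~Ni and F.~Vafaee, \emph{Null surgery on knots in $L$--spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8279--8306.

\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{RR} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and $L$--space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

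\bibitem{Shumakovitch} A.~N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\end{thebibliography}

\end{document}
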